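# Obliquely reflected Brownian motion in non-smooth domains of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Chen, Marshall and Ramanan constructed obliquely reflected Brownian motion (ORBM) in simply connected planar domains, parametrized it by its stationary density and a rotation rate, and left higher dimensions open. We give such a parametrization in every dimension and construct ORBM in arbitrary domains of $\mathbb R^d$. In the ball we extend their existence and continuity theorem to all $d$, allowing every positive harmonic density and tangential reflection. We also show that for $d\ge3$ a bounded measurable, uniformly oblique reflection field does not determine the process: uniqueness in law fails.

## 1. Introduction

### Known results

A *smooth domain* $\Omega\subset\mathbb R^d$, $d\ge 2$, is a bounded domain with $C^\infty$ boundary. Let $n$ be its inward unit normal and $\tau$ a smooth tangent field. The *classical ORBM* [LS] is the solution in $\overline\Omega$ of
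$$X_t=x+W_t+\int_0^t(n+\tau)(X_s)\,dL_s,\tag{1}$$
where $W$ is Brownian motion and $L$ is continuous, nondecreasing, and grows only when $X\in\partial\Omega$.

For rough domains the best result I know is that of Burdzy, Chen, Marshall and Ramanan [BCMR], which builds on [HLS, BM]. In the unit disc, measurable reflection angles $\theta\in[-\pi/2,\pi/2]$ with $\theta\not\equiv\pm\pi/2$ correspond to pairs $(h,\mu_0)$, where $h$ is a positive harmonic probability density and $\mu_0\in\mathbb R$. Each pair defines a process with stationary density $h$ and rotation rate $\mu_0$. The process depends continuously on $(h,\mu_0)$, or equivalently on $\theta$ in the weak-* topology (Theorems 2.1 and 3.5 there). It transfers conformally to simply connected domains in which $h$ remains integrable (Theorem 3.15). In Jordan domains it can be approximated from smooth subdomains (Theorems 3.18–3.19).

The authors leave finitely connected domains for later work and pose general $d$ as "a much more ambitious project". They suggest using the stationary density and "rotations about $(d-2)$-dimensional sets".

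For $d\ge3$, normal reflection in rough domains is understood [F, BC]. Oblique reflection has been treated under regularity assumptions on the boundary and the field. The methods are Skorokhod equations [LS, DI] and Dirichlet forms with skew-symmetric coefficients ([TT], and work of Kim–Kim–Yun and Duarte cited in [BCMR]). Sarantsev's convergence theorem [Sar] requires the limit process to avoid the non-smooth part of the boundary. Bass and Burdzy [BB] proved pathwise non-uniqueness in a quadrant; our counterexample concerns uniqueness in law.

### Definitions

A *pair* $(h,A)$ on a domain $D$ consists of a positive harmonic function $h$ and a smooth field $A$ of skew-symmetric matrices. Put
$$M=hI-A,\qquad b=\nabla h-\operatorname{div}A,\qquad (\operatorname{div}A)_j=\sum_i\partial_iA_{ij}.$$
Then $\operatorname{div}b=0$. On the boundary of any smooth domain with closure in $D$, the pair defines the tangent field
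$$\tau=An/h.\tag{2}$$
A *datum* is a pair with $\int_Dh=1$ and $b$ compactly supported in $D$. An *exhaustion* is a sequence of smooth domains with $\overline{\Omega}_k\subset D$ such that each compact subset of $D$ lies in $\Omega_k$ for all large $k$.

Let $\widehat D$ be the one-point compactification of $D$. A *Brownian extension* is a Markov family $(\mathbb P_x)_{x\in D}$ of laws on $C([0,\infty),\widehat D)$ such that $X$ is Brownian motion until it leaves $D$, and $X_t\in D$ a.s. for each $t$. *Convergence* means weak convergence on this path space from every $x\in D$. It implies convergence of the finite-dimensional distributions in $\mathbb R^d$.

### New results

**Theorem 1 (arbitrary domains).** Let $D\subset\mathbb R^d$ be any domain, $(h,A)$ a datum, and $(\Omega_k)$ an exhaustion. Let $X^k$ be the classical ORBM in $\Omega_k$ with the field (2).

**(a)** A subsequence of $X^k$ converges to a Brownian extension whose unique stationary distribution is $h\,dx$.

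**(b)** Suppose $|A|\le Kh$ for some $K$. Then the whole sequence converges, also in $C([0,\infty),\mathbb R^d)$, and the limit $X$ does not depend on the exhaustion. If $D$ is bounded, then for every $\omega\in C^\infty(\mathbb R^d,\mathbb R^d)$,
$$\lim_{t\downarrow0}\frac1t\,\mathbb E_h\Big[\frac{\omega(X_0)+\omega(X_t)}2\cdot(X_t-X_0)\Big]=\frac12\int_D\Big(\sum_{i,j}A_{ij}\partial_i\omega_j-b\cdot\omega\Big).\tag{3}$$

**(c)** Suppose $d=2$, the complement of $D$ in the sphere has $\nu<\infty$ components, none of them a point, and each $\Omega_k$ has $\nu$ boundary curves. Then, with no bound on $A$, the whole sequence converges to a limit that does not depend on the exhaustion. For $\nu=1$ these limits are the ORBMs of [BCMR, Theorem 3.15].

The left side of (3) is the mean growth rate of the line integral of $\omega$ along $X$. Suppose $b=0$, and let $\omega$ be the angle form about the plane $\{(x_1,x_2)=c\}$, averaged over $c$ with a smooth density $\eta$. Then (3) equals $\pi\int_D\eta(x_1,x_2)A_{12}$. Thus $A$ records the rotation rates about $(d-2)$-planes. By Proposition 4 below, every classical ORBM is covered by (b).

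Now let $\mathbb B$ be the unit ball, $S=\partial\mathbb B$ and $\delta(x)=1-|x|$. Let $\mathcal P_K$ be the set of pairs on $\mathbb B$ such that
$$\int_{\mathbb B}h=1,\qquad \Delta A=0,\qquad x\cdot b=0,\qquad|\nabla A|\le Kh/\delta,$$
with the topology of locally uniform convergence. No bound on $A/h$ is imposed. Call such a pair *regular* if it is smooth on $\overline{\mathbb B}$ and $h>0$ there.

**Theorem 2 (the ball).** Let $d\ge2$.

**(a)** The map sending a regular pair to the classical ORBM with field (2) extends uniquely to a continuous map from $\mathcal P_K$ to Brownian extensions. The process attached to $(h,A)$ has unique stationary distribution $h\,dx$.

**(b)** There is a constant $K_d$ such that every positive harmonic $h$ with $\int h=1$ has a conjugate $A_h$ with $(h,A_h+\mu)\in\mathcal P_{K_d}$ for all constant skew matrices $\mu$.

**(c)** Let $\tau_k$ be smooth tangent fields with $\sup_k\|\tau_k\|_\infty<\infty$, and let $h_k$ be the stationary densities of their ORBMs $X^k$. Then $X^k$ converges if and only if the measures $h_k\,dS$ and $h_k\tau_k\,dS$ converge weakly on $S$. The convergence then holds in $C([0,\infty),\mathbb R^d)$, and the limit process and the limit measures determine each other.

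For $d=2$, the pairs in (b) are exactly the parameters $(h,\mu_0)$ of [BCMR]. In that case the limit is also determined by the weak-* limit of the angles. This fails in all higher dimensions.

**Theorem 3 (the field does not determine the process).** Let $d\ge3$. There are two uniformly bounded sequences of smooth tangent fields on $S$, both converging everywhere to the same field $\tau$, whose ORBMs converge to processes with different stationary distributions. From every $x\in\mathbb B$, the two limits are weak solutions of (1) for this $\tau$, with different laws.

**Scope.** In Theorems 1(c) and 2(a), our topology does not record motion along the boundary, which the $M_1$-type topology of [BCMR] does.

For $d\ge3$, Theorem 1(b) needs some restriction on $A$. Take $h$ constant on $\mathbb B$ and $A_{ij}=h\sum_{l\le 3}\varepsilon_{ijl}\partial_l\phi$ for $i,j\le3$, the other entries being zero. Then $b=0$. Choose $\phi$ alternately equal to $0$ and to $x_3$ near spheres of radii $r_k\uparrow1$. The ORBMs in the balls $r_k\mathbb B$ then have two limit points, which are distinct by (3).

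## 2. Smooth domains

We use the standard theory of the regular oblique derivative problem [LM, Ch. 2], [GT, §6.7]. For smooth $\rho\ge0$, the map
$$u\mapsto\big(\rho u-\tfrac12\Delta u,\ (n+\tau)\cdot\nabla u\big)$$
is Fredholm of index zero on smooth functions. By Hopf's lemma its kernel consists of the constants if $\rho\equiv0$, and is trivial otherwise. In the latter case the solution of
$$\rho u-\tfrac12\Delta u=f\ \text{ in }\Omega,\qquad(n+\tau)\cdot\nabla u=0\ \text{ on }\partial\Omega\tag{4}$$
satisfies $|u|\le C$ whenever $|f|\le C\rho$. For $\rho\equiv\lambda$, Itô's formula gives $u=G_\lambda f$, where $G_\lambda$ is the resolvent of the ORBM.

Let $(h,A)$ be smooth on $\overline\Omega$ with $h>0$ there, and let $\tau$ be given by (2). Since $\operatorname{div}(M\nabla u)=h\Delta u+b\cdot\nabla u$ and $n\cdot M\nabla u=h(n+\tau)\cdot\nabla u$,
$$\mathcal E_\Omega(u,\phi):=\frac12\int_\Omega(M\nabla u\cdot\nabla\phi+\phi\, b\cdot\nabla u)=-\frac12\int_\Omega\phi h\Delta u-\frac12\int_{\partial\Omega}\phi h(n+\tau)\cdot\nabla u.\tag{5}$$
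Suppose $b\cdot n=0$ on $\partial\Omega$. Then
$$\mathcal E_\Omega(u,1)=0,\qquad\mathcal E_\Omega(u,u)=\frac12\int_\Omega h|\nabla u|^2.\tag{6}$$
In particular $\int h\,\lambda G_\lambda f=\int hf$, so $h\,dx$ is invariant. By the divergence theorem, $n\cdot\operatorname{div}A=\operatorname{div}_{\partial\Omega}(An)$. Hence the condition $b\cdot n=0$ is the adjoint boundary condition
$$\partial_nh=\operatorname{div}_{\partial\Omega}(h\tau).\tag{7}$$

**Proposition 4.**

(i) Every smooth tangent field on the boundary of a smooth domain $\Omega$ has the form (2) for a datum that is smooth on $\overline\Omega$, with $h>0$ there.

(ii) A positive harmonic probability density $h$ on any domain $D$ belongs to some datum if and only if $\nabla h$ has zero flux through every $(d-1)$-cycle in $D$.

*Proof.* (i) By the Fredholm theory, the smooth harmonic solutions of (7) are the multiples of one function $h$. Moreover, problem (4) with $\rho\equiv0$ is solvable exactly when $\int fh=0$. The ORBM is Feller on a compact space, so it has an invariant probability. This measure annihilates all such $f$, so it is a multiple of $h\,dx$. We may therefore take $h\ge0$ and $\int h=1$. At a boundary zero of $h$, (7) would give $\partial_nh=0$, contradicting Hopf's lemma. So $h>0$ on $\overline\Omega$.

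Extend $h(\tau\otimes n-n\otimes\tau)$ to a smooth skew field $A^0$. By (7), the divergence-free field $b^0=\nabla h-\operatorname{div}A^0$ is tangent to $\partial\Omega$. Thus the closed $(d-1)$-form $*b^0$ pulls back to zero on $\partial\Omega$. Integrating it along normal segments gives a primitive in a collar that vanishes on $\partial\Omega$. Equivalently, $b^0=\operatorname{div}A^1$ in the collar, with $A^1$ skew and zero on $\partial\Omega$. Take $A=A^0+\zeta A^1$, where $\zeta$ is a cutoff equal to $1$ near $\partial\Omega$.

(ii) If the fluxes vanish, de Rham's theorem gives a skew $A$ with $\operatorname{div}A=\nabla h$. Conversely, $\operatorname{div}A$ always has zero fluxes. So does $b$, because it extends by zero to a divergence-free field on $\mathbb R^d$. ∎

## 3. Compactness

In this section the $\Omega_k\subset D$ are smooth domains that eventually contain each compact subset of $D$; we allow $\Omega_k=D$. The pairs $(h_k,A_k)$ are smooth on $\overline\Omega_k$, with $h_k>0$ there and $b_k\cdot n=0$. We assume that $h_k1_{\Omega_k}\to h$ in $L^1(D)$, where $h$ is a positive harmonic probability density. The convergence is then also locally uniform. Let $X^k$ be the corresponding ORBMs.

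Let $\lambda>0$ and $f,\chi\in C_c^\infty(D)$, with $0\le\chi\le1$, $\chi\not\equiv0$ and $\chi=1$ on $\operatorname{supp}f$. Let $u_k$ solve (4) in $\Omega_k$ with $\rho=\lambda\chi$. By the maximum principle, (5) and (6),
$$|u_k|\le\|f\|_\infty/\lambda,\qquad\int_{\Omega_k}h_k|\nabla u_k|^2\le C.\tag{8}$$
By interior estimates, $(u_k)$ is precompact in $C^\infty_{\rm loc}(D)$. We call its limit points *limit potentials*. They are bounded, satisfy $\int h|\nabla u|^2<\infty$, and solve $\rho u-\frac12\Delta u=f$.

**Lemma 5.** Every subsequence of $X^k$ has a further subsequence converging to a Brownian extension with unique stationary distribution $h\,dx$. If two convergent sequences of this kind have the same $h$, and a common limit potential for each $(\lambda,\chi,f)$, then their limits coincide.

*Proof.* Fix balls $E'\Subset E\Subset D$. Let $p^E_s$ be the killed heat kernel. Let $\varepsilon(s)$ be the supremum over $x\in E'$ of the probability that Brownian motion from $x$ leaves $E$ by time $s$; then $\varepsilon(0+)=0$. For large $k$, $x\in E'$ and any path functional $0\le\Phi\le1$,
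$$0\le\mathbb E^k_x\Phi(X_{s+\cdot})-\int_Ep_s^E(x,y)\,\mathbb E^k_y\Phi\,dy\le\varepsilon(s).$$
This has two consequences. First, the finite-dimensional distributions at positive times are equicontinuous in $x$. Second,
$$\mathbb E_x^k\Phi(X_{s+\cdot})\le\varepsilon(s)+C_s\,\mathbb E^k_{h_k}\Phi,\tag{9}$$
with $C_s$ independent of $k$. Since $h_k$ is invariant and converges in $L^1$, (9) shows that for each $t$ the laws of $X_t^k$ are tight in $D$.

For $\phi\in C_c^\infty(D)$ and large $k$, the process $\phi(X^k_t)-\frac12\int_0^t\Delta\phi(X^k_s)ds$ is a martingale whose bracket has a uniformly bounded derivative. Countably many such $\phi$ separate the points of the compact space $\widehat D$. So the path laws are tight. By a diagonal argument and equicontinuity, a subsequence converges from every $x$, and $P^k_tg\to P_tg$ locally uniformly for $g\in C(\widehat D)$.

In the limit $X_t\in D$ a.s. Hence the Markov property and the invariance of $h$ pass to the limit. So do the martingales above, which shows that $X$ is Brownian motion until it leaves $D$. In particular, $P_t(x,\cdot)$ dominates a measure with positive density on $D$. If there were two invariant probabilities, the positive and negative parts of their difference would be invariant and mutually singular. This domination rules that out.

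Finally, $u_k-G^k_\lambda f=\lambda G^k_\lambda((1-\chi)u_k)$, and $\lambda G_\lambda^k$ is a contraction of $L^1(h_k)$. So every limit potential $u$ satisfies
$$\|u-G_\lambda f\|_{L^1(h)}\le\lambda^{-1}\|f\|_\infty\int(1-\chi)h.$$
Letting $\chi\uparrow1$ shows that the limit potentials determine $G_\lambda f$. Since $P_tf(x)$ is continuous in $x$ and in $t$, they determine the process. ∎

## 4. Proof of Theorem 1

For large $k$, $b$ vanishes on $\partial\Omega_k$. So part (a) follows from Lemma 5.

### Part (b)

Let $\mathcal F=\{u\in H^1_{\rm loc}(D):\int(u^2+|\nabla u|^2)h<\infty\}$, and let $(\cdot,\cdot)$ be the inner product of $L^2(h)$. Since $|M|+|b|\le Ch$, the form $\mathcal E_D$ is bounded on $\mathcal F$. Since $b$ is divergence free with compact support, $\mathcal E_D(u,u)=\frac12\int h|\nabla u|^2$. So $(\mathcal E_D,\mathcal F)$ is a closed sectorial form.

*Identification of the limit.* Take a convergent subsequence and $f\in C_c^\infty(D)$. The functions $u_k=G^k_\lambda f$ satisfy (8) and converge to $u=G_\lambda f$. Hence $u\in\mathcal F$ and $1_{\Omega_k}\nabla u_k\to\nabla u$ weakly in $L^2(h)$. Passing to the limit in (5) gives
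$$\mathcal E_D(u,\phi)+\lambda(u,\phi)=(f,\phi),\qquad\phi\in\mathcal F.$$
Thus every subsequential limit has the semigroup of $(\mathcal E_D,\mathcal F)$. This proves convergence and independence of the exhaustion. It also shows that the datum of Proposition 4(i) returns the classical ORBM.

*Euclidean tightness.* We use Davies' exponential weights. For $w=P^k_tf$ with $f\in L^2$, and $\xi\in\mathbb R^d$,
$$\frac d{dt}\int_{\Omega_k} e^{2\xi\cdot x}w^2h=-2\mathcal E_{\Omega_k}(w,e^{2\xi\cdot x}w)\le C(1+|\xi|^2)\int_{\Omega_k} e^{2\xi\cdot x}w^2h,$$
with $C$ independent of $k$. For $t\le1$, tile $\mathbb R^d$ by cubes $I$ of side $\sqrt t$ and centre $c_I$, and write $h(I)=\int_{I\cap D}h$. Taking $\xi$ of length $t^{-1/2}$ in the direction $c_I-c_J$ and applying Cauchy–Schwarz gives
$$\mathbb P^k_h(X_0\in I,\ X_t\in J)\le Ce^{-|c_I-c_J|/\sqrt t}\sqrt{h(I)h(J)}.$$
Summing over $I$ and $J$ gives $\mathbb E_h^k|X_t-X_0|^4\le Ct^2$. By Kolmogorov's criterion the stationary processes are tight in $C([0,\infty),\mathbb R^d)$. By (9), the same holds from each starting point.

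*Rotation.* The semigroup of a closed sectorial form extends to a strongly continuous semigroup on $\mathcal F^*$ whose generator has domain $\mathcal F$ [O, §1.4]. Thus $t^{-1}(u-P_tu,\phi)\to\mathcal E_D(u,\phi)$ for $u,\phi\in\mathcal F$. By stationarity, the expectation in (3) equals
$$\frac12\sum_j\big[(\omega_j,P_tx_j)-(x_j,P_t\omega_j)\big].$$
The limit in (3) is therefore $\frac12\sum_j[\mathcal E_D(\omega_j,x_j)-\mathcal E_D(x_j,\omega_j)]$, which equals the right side of (3).

### Part (c)

By Lemma 5 it suffices to show that the limit potential is unique. Each of the $\nu$ ends of $D$ has a collar with a conformal coordinate $r_0<|z|<1$, where $|z|\to1$ at the end. Choose the collars disjoint from each other and from the supports of $b$ and $\chi$. Fix $r_0<r_1<r_2<1$. For large $k$, each collar contains exactly one boundary curve $\gamma_k$ of $\Omega_k$, and $\gamma_k$ separates $\{|z|=r_2\}$ from $\{|z|=1\}$.

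Put $a=A_{12}$. In a collar, the equation $b=0$ says that $F=h-ia$ is holomorphic. Hence
$$\beta_k=\operatorname{Im}(2F\,\partial_zu_k\,dz)=h*du_k-a\,du_k$$
is a harmonic form. Along a boundary curve it equals $\pm h(n+\tau)\cdot\nabla u_k\,ds$, so it vanishes along $\gamma_k$. Therefore $\beta_k=dU_k$, where $U_k$ is harmonic and zero on $\gamma_k$.

Let $c_k=\max_{|z|=r_1}|U_k|$. By the maximum principle,
$$|U_k|\le c_k\frac{\log|z|}{\log r_1}\qquad\text{for }|z|\ge r_1.$$
The gradients of $U_k$ are uniformly bounded on $r_1\le|z|\le r_2$. So $c_k\le c_k\log r_2/\log r_1+C$, and $c_k$ is bounded. Consequently every limit potential $u$ satisfies $h*du-a\,du=dU$ in each collar, with $U$ harmonic and tending to $0$ as $|z|\to1$.

The same holds for the difference $u$ of two limit potentials, which is bounded and satisfies $\Delta u=2\rho u$. By Schwarz reflection, the angular derivative of $U$ is $O(1-|z|)$. Let $D_r$ be $D$ with the sets $\{|z|\ge r\}$ removed from all collars. By (5) and (6),
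$$\int_{D_r}(|\nabla u|^2+2\rho u^2)h\le\sum_{\rm collars}\Big|\oint_{|z|=r}u\,dU\Big|\longrightarrow0\qquad(r\uparrow1).$$
Hence $u=0$.

Now let $\nu=1$, and let $\varphi$ map the unit disc $\mathbb D$ conformally onto $D$. After changing $a$ on a compact set, $F$ is holomorphic in $D$. Then $\theta=-\arg F\circ\varphi$ is the angle function of [BCMR, Theorem 2.1]. Let $Y^k$ be the ORBM in $r_k\mathbb D$ with angle $\theta$, where $r_k\uparrow1$. We have just shown that $Y^k$ converges. By scaling and [BCMR, Theorem 3.5(ii)], its limit $Y$ is their ORBM in the disc.

For $\Omega_k=\varphi(r_k\mathbb D)$, the process $X^k$ is $\varphi(Y^k)$ time-changed by the inverse of $\int_0^t|\varphi'(Y^k_s)|^2ds$. These clocks converge jointly with $Y^k$. Indeed, by (9) and $\int_{\mathbb D}|\varphi'|^2\,h\circ\varphi=1$, the part accumulated outside a large compact set is uniformly small in probability. So $X$ is the corresponding time change of $\varphi(Y)$. This is the definition in [BCMR, Theorem 3.15]. ∎

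## 5. Proof of Theorem 2(a) and (b)

Here $A/h$ may be unbounded, so the form argument of Section 4 does not apply. We replace it by an exact cancellation, which plays the role of the DiPerna–Lions commutator estimate for transport equations.

Let $Z=x\cdot\nabla$. For $\alpha=(i,j)$ with $i<j$, let $Z_\alpha=x_i\partial_j-x_j\partial_i$ and $A_\alpha=A_{ij}$. Then
$$Bu:=x\cdot M\nabla u=hZu-\sum_\alpha A_\alpha Z_\alpha u,\qquad x\cdot b=Zh+\sum_\alpha Z_\alpha A_\alpha.\tag{10}$$
The boundary condition in (4) reads $Bu=0$ on $S$.

**Lemma 6.** Let $(h,A)\in\mathcal P_K$. Away from $0$, wherever $u$ is harmonic,
$$\Delta Bu=\sum_\alpha Z_\alpha T_\alpha,\qquad T_\alpha=2|x|^{-2}(Zu\,Z_\alpha h-Zh\,Z_\alpha u)-2\nabla A_\alpha\cdot\nabla u.$$
Moreover $|T_\alpha|\le C(d,K)\,h|\nabla u|/\delta$.

*Proof.* The functions $Zu$ and $Z_\alpha u$ are harmonic. Since $Z_\alpha$ generates rotations,
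$$Z_\alpha(\nabla A_\alpha\cdot\nabla u)=\nabla Z_\alpha A_\alpha\cdot\nabla u+\nabla A_\alpha\cdot\nabla Z_\alpha u.$$
Together with $\sum Z_\alpha A_\alpha=-Zh$, this gives
$$\tfrac12\Delta Bu=\nabla h\cdot\nabla Zu-\nabla Zh\cdot\nabla u-\sum Z_\alpha(\nabla A_\alpha\cdot\nabla u).$$
Now use the identities
$$|x|^2\nabla f\cdot\nabla g=Zf\,Zg+\sum Z_\alpha f\,Z_\alpha g,\qquad |x|^2\Delta=Z^2+(d-2)Z+\sum Z_\alpha^2.$$
Since $h$ and $u$ are harmonic, they give
$$\begin{aligned}|x|^2(\nabla h\cdot\nabla Zu-\nabla Zh\cdot\nabla u)&=\sum\big(Zu\,Z_\alpha^2h-Zh\,Z_\alpha^2u+Z_\alpha h\,Z_\alpha Zu-Z_\alpha Zh\,Z_\alpha u\big)\\&=\sum Z_\alpha(Zu\,Z_\alpha h-Zh\,Z_\alpha u).\end{aligned}$$
As $Z_\alpha|x|=0$, the formula follows. The bound uses $|\nabla h|\le d\,h/\delta$. ∎

**Proposition 7.** Let regular pairs $(h_k,A_k)\in\mathcal P_K$ converge to $(h,A)$. Then the limit potential is unique and depends only on $(h,A)$ and $(\lambda,\chi,f)$.

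*Proof.* By Scheffé's lemma $h_k\to h$ in $L^1$, so Section 3 applies with $\Omega_k=\mathbb B$.

*Step 1: the boundary condition in the limit.* Let $\frac12<r<1$, $\epsilon=1-r$ and $S_r=rS$. Let $\Gamma$ be the Dirichlet Green function of $-\Delta$ in $\mathbb B$. For $\phi\in C^\infty(\mathbb B)$ put
$$V_r\phi(z)=\int_{S_r}\Gamma(z,y)\phi(y)\,dS(y).$$
Then $Z_\alpha V_r=V_rZ_\alpha$ and $0\le V_r1\le C\min(\delta,\epsilon)$.

Fix a smooth radial cutoff $\zeta$ that vanishes near $\{0\}\cup\operatorname{supp}\chi$ and equals $1$ near $S$. Since $B_ku_k=0$ on $S$,
$$\int_{S_r}\phi\,B_ku_k=-\int_{\mathbb B} V_r\phi\;\Delta B_ku_k.$$
By Lemma 6 and integration by parts along rotations, $u=u_k$ satisfies the following identity with coefficients $(h_k,A_k)$:
$$\int_{S_r}\phi\,Bu=\sum_\alpha\int_{\mathbb B}\zeta T_\alpha\,V_rZ_\alpha\phi-\int_{\mathbb B}(1-\zeta)(\Delta Bu)\,V_r\phi.\tag{11}$$

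Fix $r$ and $\phi$, and let $k\to\infty$ along a subsequence on which $u_k$ converges. All integrands converge locally uniformly. The region $\{\delta<\eta\}$ contributes at most
$$C\int_{\delta<\eta}h_k|\nabla u_k|\le C\sqrt\eta,$$
by (8) and the mean value property of $h_k$. So (11) holds for every limit potential, with coefficients $(h,A)$.

The identity is linear in $u$. It therefore holds for the difference $u$ of two limit potentials, possibly coming from different sequences. By (5) and (6) on $r\mathbb B$,
$$\int_{r\mathbb B}(|\nabla u|^2+2\rho u^2)h=\frac1r\int_{S_r}u\,Bu.$$
So it suffices to show that the right side of (11), with $\phi=u$, tends to $0$ as $r\uparrow1$.

*Step 2: reduction to a harmonic function.* The last term of (11) is $O(\epsilon)$ because $u$ is bounded. Write $u=u_0+u_1$, where $u_1$ is the Green potential of $-\Delta u\in C_c^\infty$. Then $u_1$ is smooth on $\overline{\mathbb B}$ and vanishes on $S$, so $|Z_\alpha u_1|\le C\delta$. Hence $|V_rZ_\alpha u_1|\le C\epsilon\delta$, and $u_1$ contributes $O(\epsilon)$ to the sum in (11).

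The function $u_0$ is harmonic, with $\int h|\nabla u_0|^2<\infty$. It remains to prove
$$\int_{\mathbb B}\frac h\delta\,|\nabla u|\,|V_rZ_\alpha u_0|\longrightarrow0.\tag{12}$$

*Step 3: a maximal function.* For harmonic $\phi$, $\theta\in S$ and $R=\max(r,s)$,
$$V_r\phi(s\theta)=r^{d-1}R^{2-d}\int_R^1t^{d-3}\phi\Big(\frac{r^2st^2}{R^2}\,\theta\Big)dt.$$
To verify this, take $\phi$ homogeneous of degree $\ell$. The right side is then continuous, harmonic off $S_r$ and zero on $S$, and its radial derivative jumps by $-\phi$ across $S_r$. The general case follows by expansion in spherical harmonics.

Put $u^*(z)=\sup\{|\nabla u_0(tz)|:|z|^2\le t\le1\}$. The formula gives
$$|V_rZ_\alpha u_0(z)|\le\begin{cases}C\epsilon\,u^*(z),&|z|\le r,\\ C\delta(z)\,u^*(rz/|z|),&|z|>r.\end{cases}\tag{13}$$
Since $|\nabla u_0|^2$ is subharmonic,
$$u^*(z)^2\le C\delta(z)^{-d}\int_{Q(z)}|\nabla u_0|^2,\qquad Q(z)=\{y:|y-z|<3\delta(z),\ \delta(y)>\delta(z)/2\}.$$

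We also need the estimate
$$\int_{\{z\in\mathbb B:\,|z-y|<8\delta(y)\}}h(z)\,dz\le C\delta(y)^dh(y).\tag{14}$$
By the Herglotz representation, it suffices to check (14) for $H_\xi(z)=(1-|z|^2)|z-\xi|^{-d}$, $\xi\in S$. If $|y-\xi|\ge16\delta(y)$, then $H_\xi\le CH_\xi(y)$ on the region of integration. Otherwise $H_\xi(y)\ge c\,\delta(y)^{1-d}$, while $H_\xi(z)\le2|z-\xi|^{1-d}$ has integral at most $C\delta(y)$ over that region.

Fubini's theorem and (14) now give
$$\int_{\mathbb B}h\,(u^*)^2+\int_{|z|>r}h(z)\,u^*(rz/|z|)^2\,dz\le C\int_{\mathbb B}h|\nabla u_0|^2<\infty.$$
By (13), the integral in (12) is therefore at most
$$C\int_{\mathbb B}\min(1,\epsilon/\delta)\,h|\nabla u|\,u^*+C\Big(\int_{|z|>r}h|\nabla u|^2\Big)^{1/2}.$$
Both terms tend to $0$ by dominated convergence. ∎

**Proof of Theorem 2(a).** If $(h,A)\in\mathcal P_K$, its dilates $(h(r\,\cdot),A(r\,\cdot))$ with $r<1$ are regular elements of $\mathcal P_K$. They converge to $(h,A)$ as $r\uparrow1$. By Lemma 5 and Proposition 7, the ORBMs of all regular sequences converging to $(h,A)$ have one common limit. We attach this process to $(h,A)$. For a regular pair, the constant sequence shows that it is the classical ORBM.

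For continuity, let $(h_k,A_k)\to(h,A)$ in $\mathcal P_K$ and fix a starting point. Choose $r_k\to1$ so that dilating $(h_k,A_k)$ by $r_k$ changes the law by at most $1/k$ in the Prokhorov metric. These dilates are regular and converge to $(h,A)$, which proves the claim. ∎

**Proof of Theorem 2(b).** Define
$$(A_h)_{ij}(x)=\int_0^1t^{d-2}\big[x_i(\partial_jh)(tx)-x_j(\partial_ih)(tx)\big]dt.$$
For a harmonic polynomial $h$, homogeneous of degree $\ell\ge1$, this equals $Z_{(i,j)}h/(\ell+d-2)$. That field is harmonic and has divergence $\nabla h$. So in general $A_h$ is harmonic and $b=0$.

For $h=H_\xi$ we have $|\nabla h(x)|+|\nabla^2h(x)|\le C|x-\xi|^{-d-1}$. Also $3|tx-\xi|\ge|x-\xi|+1-t$. Hence
$$|\nabla A_h(x)|\le C|x-\xi|^{-d}\le CH_\xi(x)/\delta(x).$$
The Herglotz representation extends this bound to every positive harmonic $h$. Adding a constant matrix changes neither $b$ nor $\nabla A$. ∎

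## 6. Uniformly oblique fields

Let $\tau_k,h_k,X^k$ be as in Theorem 2(c), with $|\tau_k|\le K$. Put $Y^k=\int(n+\tau_k)(X^k)\,dL^k$.

The process $|X^k|$ is a Bessel process reflected at $1$, with boundary term $L^k$. So the law of $L^k$ does not depend on $k$. This holds from a fixed starting point and, by the mean value property, under the stationary law.

Since $|dY^k|\le(1+K)\,dL^k$, the triples $(X^k,W^k,L^k)$ are tight in the Euclidean locally uniform topology. In any limit $(X,W,L)$, the process $W$ is a Brownian motion for the joint filtration, and $Y=X-X_0-W$ has finite variation. Stieltjes integrals of continuous functions of $X^k$ against $dL^k$ or $dY^k$ converge jointly with the triples. In particular, $L$ grows only when $X\in S$.

For smooth $g\ge0$ on $S$, let $\psi$ solve $\psi=\frac12\Delta\psi$ with $(n+\tau_k)\cdot\nabla\psi=-g$. Itô's formula gives $\psi(x)=\mathbb E^k_x\int_0^\infty e^{-t}g(X_t)\,dL_t$. By (5) with $\phi=1$, we have $\int\psi h_k=\frac12\int_Sgh_k$. Also $\psi$ is nonnegative and subharmonic, and by Harnack's inequality the $h_k$ are locally bounded below, uniformly in $k$. Therefore
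$$\mathbb E^k_{h_k}\int_0^1g(X)\,dL=\frac12\int_Sgh_k,\qquad\mathbb E^k_x\int_0^\infty e^{-t}g(X)\,dL\le C_x\int_Sgh_k.\tag{15}$$

**Proof of Theorem 2(c).** Let $A_k$ be the Poisson integral of $h_k(\tau_k\otimes n-n\otimes\tau_k)$. The functions $Kh_k\pm(A_k)_{ij}$ are nonnegative and harmonic, so $|\nabla A_k|\le CKh_k/\delta$. By (10), $x\cdot b_k$ is harmonic, and by (7) it vanishes on $S$. So $(h_k,A_k)$ is a regular element of $\mathcal P_{CK}$ with field $\tau_k$.

Suppose that $h_k\,dS\to\sigma$ and $h_k\tau_k\,dS\to j$ weakly. Then $(h_k,A_k)$ converges locally uniformly. By Theorem 2(a), $X^k$ converges to a process $X$ determined by $(\sigma,j)$. By the tightness above, the convergence is Euclidean.

Conversely, $X$ determines its stationary density $h$, and hence $\sigma$. For smooth $\omega$, (15) and the uniform integrability of $L^k_1$ give
$$\mathbb E_h\int_0^1\omega(X)\cdot dX=\mathbb E_h\int_0^1\omega(X)\cdot dY=\frac12\int_S\omega\cdot(n\,d\sigma+dj).$$
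So $X$ also determines $j$. Finally, the measures $h_k\,dS$ and $h_k\tau_k\,dS$ have bounded total variation. If $X^k$ converges, they thus have exactly one limit point, and so they converge. ∎

**Lemma 8.** Suppose also that $X^k$ converges, that $\sup_k\|h_k\|_\infty<\infty$, and that $\tau_k\to\tau$ a.e., with $\tau$ Borel. Then from each $x\in\mathbb B$ the limit is a weak solution of (1) with field $\tau$.

*Proof.* By (15) and Fatou's lemma,
$$\mathbb E_x\int_0^tg(X)\,dL\le C_{x,t}\|g\|_{L^1(S)}$$
for continuous $g\ge0$. This is an inequality between measures on $S$, so it extends to Borel $g\ge0$. For a continuous field $\eta$, (15) and Fatou's lemma also give
$$\mathbb E_x\Big|Y_t-\int_0^t\eta(X)\,dL\Big|\le C_{x,t}\|n+\tau-\eta\|_{L^1(S)}.$$
Letting $\eta\to n+\tau$ in $L^1(S)$ yields $Y=\int(n+\tau)(X)\,dL$. ∎

## 7. Proof of Theorem 3

In this section $\nabla$ and $\operatorname{div}$ are taken on $S$, and $\Lambda$ is the Dirichlet-to-Neumann operator. For $\sigma=h|_S$, condition (7) reads
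$$\Lambda\sigma+\operatorname{div}(\sigma\tau)=0.$$
If $\tau$ is divergence free, constants solve this equation. We construct a second positive solution by convex integration, in the spirit of [MS, LR]. Amplifying a perturbation through many scales is also the idea behind non-uniqueness for diffusions with measurable coefficients [N, Saf]. Here the nonlocality of $\Lambda$ lets us move the error off the support of the field, which keeps the field bounded.

**Lemma 9.** Let $v_N$ be smooth divergence-free fields on $S$. Let $f_N$ be smooth, uniformly bounded functions of mean zero that tend to $0$ as distributions. Then
$$\Lambda w+v_N\cdot\nabla w=f_N$$
has a smooth mean-zero solution $w_N$, and $\|w_N\|_\infty\to0$.

*Proof.* This is an oblique derivative problem for the harmonic extension of $w$. It has index zero, its kernel consists of the constants, and its range is contained in the mean-zero functions. So it is solvable.

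Testing with $w_N$ gives $\|w_N\|_{H^{1/2}}\le C\|f_N\|_{H^{-1/2}}$, which tends to $0$ by compact embedding. Let $x$ be a maximum point of $w=w_N$, and let $0<\eta<1$. By Poisson's formula,
$$f_N(x)=\Lambda w(x)\ge\frac2{|S|}\int_{|x-y|>\eta}\frac{w(x)-w(y)}{|x-y|^d}\,dS(y)\ge\frac c\eta\,w(x)-\frac C{\eta^d}\|w\|_{L^1}.$$
So $\limsup_N\max w_N\le C\eta$ for every $\eta$. The same argument applies to $-w_N$. ∎

**Phases.** Let $O_0\subset S$ be a small neighbourhood of $(1,0,\dots,0)$. On $O_0$, put $s_m=x_3$ for even $m$ and $s_m=\arg(x_1+ix_2)$ for odd $m$. Let $e_m=\nabla s_m/|\nabla s_m|$. Then $e_m\perp e_{m+1}$. This is where $d\ge3$ is used.

**Profiles.** All profiles are smooth, real and $2\pi$-periodic. Choose $p$ with mean zero, $\|p\|_\infty=1$ and support in $(0,\pi)$ modulo $2\pi$. Define $g$ by $\hat g(l)=i\operatorname{sgn}(l)\hat p(l)$. Then $g$ has mean zero and $|\partial|g=p'$.

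The function $p-ig$ is the boundary value of a nonconstant holomorphic function in the disc, so it is not constant on any arc. Since $p=0$ on $(\pi,2\pi)$, the function $g$ is not constant there. We can therefore choose $q$, supported in $(\pi,2\pi)$, such that $q'g$ has mean $2$.

The operator $\Lambda$ is a classical pseudodifferential operator with principal symbol $|\xi|$ [T1, Ch. 7, §11]. By the fundamental asymptotic expansion [T2, Ch. VIII], for $\phi\in C_c^\infty(O_0)$ and $s=s_m$,
$$\sup_{t\in\mathbb R}\big\|\Lambda(\phi e^{its})-|t|\,|\nabla s|\,\phi e^{its}\big\|_\infty<\infty.$$
Summing over the Fourier series of $g$ gives, uniformly on $S$ as $N\to\infty$,
$$\Lambda\big(\phi\,g(Ns)\big)=N|\nabla s|\,\phi\,p'(Ns)+O(1).\tag{16}$$

**Iteration.** We construct decreasing open sets $O_m$, smooth divergence-free fields $\tau_m$ vanishing on $O_m$, smooth functions $\sigma_m$, and $r_m\in C_c^\infty(O_m)$, such that
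$$\Lambda\sigma_m+\operatorname{div}(\sigma_m\tau_m)=\operatorname{div}(r_me_m).\tag{17}$$
Start with $\tau_0=0$ and any $r_0$ with $\operatorname{div}(r_0e_0)\not\equiv0$. Let $\sigma_0\ne0$ be the mean-zero solution of (17).

Given stage $m$, write $s=s_{m+1}$. Choose $\kappa\in C_c^\infty(O_m)$ with $0\le\kappa\le1$ and $\kappa=1$ on $\operatorname{supp}r_m$. Define the skew tensor
$$\Pi=\kappa|\nabla s|^{-1}(e_{m+1}\otimes e_m-e_m\otimes e_{m+1}).$$
For large $N$ put
$$\tau'=\operatorname{div}\big(N^{-1}q(Ns)\Pi\big)=\kappa\,q'(Ns)\,e_m+O(1/N),$$
$$\sigma'=-\tfrac12r_m\,g(Ns),\qquad r_{m+1}=-\tfrac12r_m\,p(Ns),$$
$$\tau_{m+1}=\tau_m+\tau',\qquad O_{m+1}=O_m\setminus\operatorname{supp}\tau'.$$
The field $\tau'$ is divergence free because $\Pi$ is skew. Since $p$ and $q$ have disjoint supports, $r_{m+1}\in C_c^\infty(O_{m+1})$. Also $\sigma'\tau_m=0$.

Insert $\sigma_m+\sigma'$ into (17) at stage $m+1$. The left side minus the right side is
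$$f_N=\big[\Lambda\sigma'-\operatorname{div}(r_{m+1}e_{m+1})\big]+\tau'\cdot\nabla\sigma_m+\operatorname{div}(r_me_m+\sigma'\tau').$$
This function has mean zero. We check the other two hypotheses of Lemma 9.

- *$f_N$ is uniformly bounded.* By (16), the terms of order $N$ in the bracket cancel. The term $\operatorname{div}(\sigma'\tau')=\tau'\cdot\nabla\sigma'$ is bounded because $e_m\cdot\nabla s=0$, so that $\tau'\cdot\nabla s=O(1/N)$. The remaining terms are clearly bounded.
- *$f_N\to0$ as distributions.* The profiles $g$, $p$ and $q'$ have mean zero, so $\sigma'$, $r_{m+1}$ and $\tau'$ tend weakly to $0$. Since $q'g$ has mean $2$, the product $\sigma'\tau'$ tends weakly to $-r_me_m$.

Let $w_N$ be given by Lemma 9 with $v_N=\tau_{m+1}$. Then $\sigma_{m+1}=\sigma_m+\sigma'-w_N$ satisfies (17) exactly. Fix $N$ so large that
$$\|\tau'\|_\infty\le\|q'\|_\infty+1,\qquad\|w_N\|_\infty\le2^{-m},\qquad\Big|\int_S(\sigma_{m+1}-\sigma_m)\sigma_0\Big|\le2^{-m-2}\int_S\sigma_0^2.$$

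**The limit.** The increments $\tau_{m+1}-\tau_m$ have disjoint supports. So the $\tau_m$ are uniformly bounded and converge at every point to a Borel field $\tau$.

Since $\|r_m\|_\infty\le2^{-m}\|r_0\|_\infty$, the $\sigma_m$ converge uniformly to a continuous function $\sigma$. It is not constant, because $\int\sigma_0=0$ while $\int\sigma\sigma_0\ge\frac12\int\sigma_0^2>0$.

Choose a constant $c$ with $c+\sigma_m\ge1$ for all $m$, and put
$$\tilde\tau_m=\tau_m-\frac{r_me_m}{c+\sigma_m}.$$
Then $\|\tilde\tau_m-\tau_m\|_\infty\to0$, and by (17),
$$\Lambda(c+\sigma_m)+\operatorname{div}\big((c+\sigma_m)\tilde\tau_m\big)=0.$$
So the ORBM with field $\tilde\tau_m$ has stationary density proportional to the Poisson integral of $c+\sigma_m$. The ORBM with field $\tau_m$ has uniform stationary density.

By Theorem 2(c), both sequences of ORBMs converge. By Lemma 8, both limits solve (1) with the field $\tau$. One limit has constant stationary density. The other has stationary density proportional to the Poisson integral of the nonconstant function $c+\sigma$.

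Suppose the two laws agreed from some $x\in\mathbb B$. Since $P_1(x,\cdot)$ dominates a positive density, the Markov property would make the two transition functions agree from Lebesgue-almost every point. The two processes would then have the same stationary density, a contradiction. ∎

## References

[BB] R. F. Bass, K. Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection, arXiv:2405.06144.

[BC] K. Burdzy, Z.-Q. Chen, Weak convergence of reflecting Brownian motions, *Electron. Commun. Probab.* 3 (1998).

[BCMR] K. Burdzy, Z.-Q. Chen, D. Marshall, K. Ramanan, Obliquely reflected Brownian motion in nonsmooth planar domains, *Ann. Probab.* 45 (2017), 2971–3037. Theorem numbers refer to arXiv:1512.02323.

[BM] K. Burdzy, D. Marshall, Non-polar points for reflected Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 29 (1993).

[DI] P. Dupuis, H. Ishii, SDEs with oblique reflection on nonsmooth domains, *Ann. Probab.* 21 (1993).

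[F] M. Fukushima, A construction of reflecting barrier Brownian motions for bounded domains, *Osaka J. Math.* 4 (1967).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 1983.

[HLS] J. M. Harrison, H. J. Landau, L. A. Shepp, The stationary distribution of reflected Brownian motion in a planar region, *Ann. Probab.* 13 (1985).

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[LR] H. Lü, M. Röckner, Sharp non-uniqueness in law for stochastic differential equations on the whole space, arXiv:2510.08248.

[LS] P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* 37 (1984).

[MS] S. Modena, L. Székelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, *Ann. PDE* 4 (2018).

[N] N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, *Ann. Scuola Norm. Sup. Pisa* 24 (1997), 537–550.

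[O] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton, 2005.

[Saf] M. Safonov, Nonuniqueness for second-order elliptic equations with measurable coefficients, *SIAM J. Math. Anal.* 30 (1999).

[Sar] A. Sarantsev, Weak convergence of obliquely reflected diffusions, arXiv:1509.01778.

[T1] M. Taylor, *Partial Differential Equations II*, Springer, 1996.

[T2] M. Taylor, *Pseudodifferential Operators*, Princeton, 1981.

[TT] M. Takeda, G. Trutnau, Conservativeness of non-symmetric diffusion processes generated by perturbed divergence forms, arXiv:1007.3900.
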